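\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bA}{\mathbf A}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\newtheorem{alphproblem}[alphthm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
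\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On free orbits of quasimorphisms]{On free orbits of quasimorphisms of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan, Sisto and Vigolo proved that an automorphism of an acylindrically hyperbolic group $G$ moves some homogeneous quasimorphism unless it is strongly commensurating. We show that one quasimorphism serves for all automorphisms at once, and that its distinct translates are isometrically equivalent to the standard basis of an $\ell^1$-space. If $|G|\le 2^{\aleph_0}$, the bounded cohomology class of this quasimorphism determines every non-elementary homomorphism into $G$ up to virtual conjugacy. The bound on the cardinality is optimal.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the orbits of the automorphism group of an acylindrically hyperbolic group $G$ in the space of quasimorphisms of $G$, and more generally about the pullbacks of one quasimorphism along different homomorphisms into $G$.

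A function $q\colon G\to\R$ is a \emph{quasimorphism} if it has finite \emph{defect}
\[
D(q)\coloneqq\sup_{g,h\in G}|q(g)+q(h)-q(gh)|.
\]
We write $Q_h(G)$ for the space of \emph{homogeneous} quasimorphisms, that is, those which are homomorphisms on cyclic subgroups. The defect makes $Q_h(G)/\Hom(G,\R)$ a Banach space. Sending $q$ to the class $\kappa(q)$ of its coboundary embeds this space in the bounded cohomology group $H^2_b(G;\R)$, which carries the Gromov norm $\|\cdot\|$. The action of $\Aut(G)$ given by $\phi\cdot q=q\circ\phi^{-1}$ preserves both norms.

An automorphism $\phi$ is \emph{strongly commensurating} if every $g\in G$ has a positive power that is conjugate to its image under $\phi$. These automorphisms form a normal subgroup $\Aut_{sc}(G)$, which acts trivially on $Q_h(G)$. Minasyan, Sisto and Vigolo \cite[Theorem B]{MSV} proved the converse for acylindrically hyperbolic groups: for each $\phi\notin\Aut_{sc}(G)$ there are $q\in Q_h(G)$ and $g\in G$ such that $q(g)\neq0$, $q(\phi(g))=0$, and $q-q\circ\phi$ is not a homomorphism. For free groups the kernel had been found by Hartnick and Schweitzer \cite[Proposition 5.1]{HS}. In \cite{MSV} the quasimorphism depends on $\phi$, and there is no estimate of how far it is moved. This suggests the following.

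\begin{alphproblem}
Can a single quasimorphism be used for all automorphisms? If so, how independent can its translates be?
\end{alphproblem}

Our main result answers both questions, for acylindrically hyperbolic groups of any cardinality. By a \emph{commutator} we always mean a single commutator $[x,y]=xyx^{-1}y^{-1}$.

\begin{alphthm}\label{thm:aut}
Every acylindrically hyperbolic group $G$ has a homogeneous quasimorphism $q$ of defect $1$ with the following property. If $\phi_1,\dots,\phi_n\in\Aut(G)$ lie in distinct cosets of $\Aut_{sc}(G)$ and $r_1,\dots,r_n\in\Q\cap(-1,1)$, then there is a commutator $g\in G$ such that
\[
q(\phi_i(g))=r_i\quad\text{for } i=1,\dots,n.
\]
Moreover, for all $a_1,\dots,a_n\in\R$,
\begin{equation}\label{eq:l1}
D\Big(\sum_{i}a_i\,q\circ\phi_i\Big)=2\,\Big\|\sum_{i}a_i\,\phi_i^*\kappa(q)\Big\|=\sum_{i}|a_i|.
\end{equation}
\end{alphthm}

The theorem of Minasyan, Sisto and Vigolo follows by taking $(\phi_1,\phi_2)=(\id,\phi)$ and $(r_1,r_2)=(\frac12,0)$. The defect in \eqref{eq:l1} is the largest that the triangle inequality allows.

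Let $K(G)$ be the maximal finite normal subgroup of $G$. If it is trivial, then $\Aut_{sc}(G)=\Inn(G)$ by \cite[Theorem 7.5]{AMS}. Hence \eqref{eq:l1} upgrades faithfulness as follows.

\begin{alphcor}\label{cor:regular}
If $G$ is acylindrically hyperbolic, the regular representation $\ell^1(\Aut(G)/\Aut_{sc}(G))$ embeds isometrically and equivariantly in $Q_h(G)/\Hom(G,\R)$ and in $H^2_b(G;\R)$. In particular, if $K(G)=\{1\}$, then $\Out(G)$ has a free orbit in both spaces.
\end{alphcor}

\begin{remark}
When $\Aut(G)$ is countable, the mere existence of a free orbit can be deduced from \cite{MSV} and Baire's theorem. That argument gives no estimate on norms, and it does not cover countable groups with uncountably many automorphisms.
\end{remark}

Theorem~\ref{thm:aut} is a special case of a statement about homomorphisms. Fix a generating set $X$ of $G$ such that the Cayley graph $\Gamma(G,X)$ is hyperbolic and the action of $G$ on it is acylindrical and non-elementary. A homomorphism $H\to G$ is \emph{non-elementary} if its image contains a loxodromic element and is not virtually cyclic. Two homomorphisms $\phi,\psi\colon H\to G$ are \emph{virtually conjugate} if there is $g\in G$ such that $\psi(h)=g\phi(h)g^{-1}$ for all $h$ in a finite index subgroup of $H$. In that case $q\circ\phi=q\circ\psi$ for every $q\in Q_h(G)$.

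\begin{alphthm}\label{thm:hom}
For $G$ and $X$ as above there is $q\in Q_h(G)$, of defect $1$ and vanishing on elliptic elements, with the following property. Let $H$ be any group and let $\phi_1,\dots,\phi_n\colon H\to G$ be non-elementary homomorphisms, no two of which are virtually conjugate. Assume that
\begin{itemize}
\item[(i)] $|G|\le2^{\aleph_0}$, or
\item[(ii)] all the $\phi_i$ have the same image.
\end{itemize}
Then for all $r_1,\dots,r_n\in\Q\cap(-1,1)$ there is a commutator $h\in H$ with $q(\phi_i(h))=r_i$ for every $i$. Moreover, \eqref{eq:l1} holds.
\end{alphthm}

The pullback of this $q$ along an elementary homomorphism is a homomorphism. So we obtain a complete invariant.

\begin{alphcor}\label{cor:complete}
Suppose that $|G|\le2^{\aleph_0}$, and let $q$ be as in Theorem~\ref{thm:hom}. Two homomorphisms $\phi,\psi\colon H\to G$ satisfy $\phi^*\kappa(q)=\psi^*\kappa(q)$ if and only if they are virtually conjugate or both elementary.
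\end{alphcor}

No quasimorphism has this property when $|G|>2^{\aleph_0}$ (Proposition~\ref{prop:sharp}).

\begin{remark}
Results of this kind are known for Lie group targets. Burger and Iozzi \cite{BI} showed that the bounded K\"ahler class determines Zariski dense representations into $\mathrm{PSU}(k,l)$, $k<l$, up to conjugacy. Farre \cite{Farre} proved independence of the volume classes of certain families of dense representations into $\mathrm{PSL}_2(\mathbb C)$. The existence of non-trivial quasimorphisms on a given non-elementary subgroup of $G$ goes back to Bestvina and Fujiwara \cite{BF}.
\end{remark}

At the other extreme from free orbits, Fournier-Facio and Wade \cite{FFW} used the acylindrical hyperbolicity of $\Aut(G)$ to produce $\Aut(G)$-invariant quasimorphisms. Combining their idea with our construction gives every intermediate behaviour.

\begin{alphthm}\label{thm:stab}
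Suppose that $G$ and $\Aut(G)$ are acylindrically hyperbolic and that $K(G)=\{1\}$.
\begin{itemize}
\item[(i)] Every subgroup of $\Out(G)$ is the stabilizer of some $q\in Q_h(G)$, and also of its class $\kappa(q)$.
\item[(ii)] Every representation of $\Out(G)$ by linear isometries of a separable real Banach space embeds isometrically and equivariantly in $Q_h(G)/\Hom(G,\R)$.
\end{itemize}
\end{alphthm}

The group $\Aut(G)$ is acylindrically hyperbolic whenever $G$ is non-elementary hyperbolic, or finitely generated with infinitely many ends \cite{GH}. For a free group of finite rank, part (ii) contrasts with the theorem of Hase \cite{Hase} that the span of the Brooks classes has no non-zero finite-dimensional invariant subspace.

\subsection*{Idea of the proof and structure of the paper}
The proof in \cite{MSV} uses the extension theorem of Hull and Osin \cite{HO}, which controls defects only up to constants. We need to impose infinitely many conditions without such a loss. The main step, Proposition~\ref{prop:step}, changes a given quasimorphism so that it takes prescribed, nearly extremal, values on a family of long commutators. It changes nothing on a large ball, and it preserves a strict upper bound on the defect.

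To do this, we cut the path from $1$ to $g$ wherever it contains a certain marker, and add up the old values of the pieces. New values can then be inserted between consecutive markers. The defect grows only for triangles that have a marker near their centre. We use $M$ disjoint systems of markers, of which boundedly many affect any one triangle, so averaging reduces the error to $O(1/M)$.

Summing local contributions along a path is the method of \cite{HO} and of Rolli \cite{Rolli}. The inserted values imitate the rotation number of a once-punctured torus; compare the extremal quasimorphisms of Calegari and Walker \cite{CW} on free groups. Our paths are the standard paths of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:construction} contains the construction. In Section~\ref{sec:proof} we show that countably many conditions suffice, using a well-ordering when $G$ is large, and we prove Theorems~\ref{thm:aut} and~\ref{thm:hom}. Section~\ref{sec:stab} proves Theorem~\ref{thm:stab}, and the last section discusses the hypotheses.

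\section{Preliminaries}\label{sec:prelim}

\subsection{Quasimorphisms}
The homogenization $\bar f(g)=\lim_{k\to\infty}f(g^k)/k$ of a quasimorphism $f$ is conjugation invariant and satisfies
\begin{equation}\label{eq:basic}
|\bar f(g)-f(g)|\le D(f),\qquad D(\bar f)\le2D(f),\qquad|\bar f([g,h])|\le D(\bar f);
\end{equation}
see \cite[Sections 2.2 and 2.4]{Cal}. For $q\in Q_h(G)$, the norm $\|\kappa(q)\|$ is the infimum of $D(f)$ over all $f$ with $\bar f=q$. In particular,
\begin{equation}\label{eq:gromov}
D(q)\le2\|\kappa(q)\|.
\end{equation}

We allow coefficients. Let $W$ be a real Banach space on which $G$ acts by linear isometries, and let $G_0\lhd G$ be a normal subgroup acting trivially on $W$. Only the case $W=\R$, $G_0=G$ is needed outside the proof of Theorem~\ref{thm:stab}(ii).

A \emph{cochain} on a $G$-set $\Omega$ will be an equivariant map $p\colon\Omega\times\Omega\to W$ with $p(v,u)=-p(u,v)$. Its defect is
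\[
D(p)\coloneqq\sup_{u_0,u_1,u_2\in\Omega}\|p(u_0,u_1)+p(u_1,u_2)+p(u_2,u_0)\|.
\]
Triangulating a polygon with $k\ge3$ vertices gives
\begin{equation}\label{eq:polygon}
\Big\|\sum_{i\in\Z/k}p(u_i,u_{i+1})\Big\|\le(k-2)D(p).
\end{equation}
Let $p$ be a cochain of finite defect on $G$, where $G$ acts by left multiplication. Then $g\mapsto p(1,g)$ is a $W$-valued quasimorphism on $G_0$ of defect at most $D(p)$. We denote its homogenization by $\bar p\colon G_0\to W$. The estimates \eqref{eq:basic} remain true, as one sees by applying linear functionals. Also,
\begin{equation}\label{eq:equivariant}
\bar p(xgx^{-1})=x\,\bar p(g)\quad\text{for }x\in G,\ g\in G_0,
\end{equation}
because $p(x^{-1},g^kx^{-1})-p(1,g^k)$ is bounded independently of $k$.

\subsection{Acylindrically hyperbolic groups}
From now on $G$ and $X$ are as in Theorem~\ref{thm:hom}; every acylindrically hyperbolic group has such a generating set \cite[Theorem 1.2]{Osin}. Let $d$ be the word metric, $|g|=d(1,g)$ and $\tau(g)=\lim|g^k|/k$. Note that $d(x,gx)\ge\tau(g)$ for all $x$. Acylindricity means that for each $\varepsilon$ there are $L$ and $n$ such that, given two points at distance at least $L$, at most $n$ elements move both by at most $\varepsilon$. We use the following known facts.

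\begin{itemize}
\item Every element is elliptic or loxodromic, and there is $\tau_0>0$ such that $\tau(g)\ge\tau_0$ for all loxodromic $g$ \cite[Lemma 2.2]{Bow}.
\item There is $R_0$ such that each elliptic element has a conjugate whose powers all have length at most $R_0$ \cite[Corollary 6.7]{Osin}.
\item A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. It consists of all $x$ such that $xg^kx^{-1}=g^l$ for some $k,l\neq0$ \cite[Lemma 6.5 and Corollary 6.6]{DGO}.
\item Each $E(g)$ has a cyclic subgroup whose index is bounded independently of $g$ \cite[Lemma 6.8]{Osin}.
\item Infinite normal subgroups of $G$ are non-elementary \cite[Section 7]{Osin}.
\end{itemize}

In particular, $E(g)$ is its own normalizer and contains the centralizer of $g$. Loxodromic elements $g,h$ are \emph{independent} if $E(g)\neq E(h)$. In that case $E(g)\cap E(h)$ is finite, and so is the centralizer of $\{g,h\}$.

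For any group $H$, let $H^{(k)}$ be the subgroup generated by all $k$-th powers. Let $\nu$ be the factorial of the index bound above. Then $E(g)^{(\nu)}$ is infinite cyclic for every loxodromic $g$.

\begin{definition}
A loxodromic element $g$ is \emph{regular} if $g\in E(g)^{(\nu)}$. A tuple $s\in G^m$ is \emph{admissible} if $m\ge4$ and its entries are regular and pairwise independent. It is \emph{$R$-admissible} if, in addition, its entries have length at most $R$.
\end{definition}

The $\nu$-th power of a loxodromic element is regular. If $g,h$ are regular and $g^k=h^k$ for some $k\neq0$, then $g=h$, since they lie in one infinite cyclic group.

We let $G$ act on tuples by simultaneous conjugation, written $g\cdot s$. An admissible tuple has finite stabilizer. For $w$ in the free group $F_m$ and $s\in G^m$, we write $w(s)$ for the value of $w$ at $s$.

\subsection{Projections}
The next lemma is due to Bestvina, Bromberg, Fujiwara and Sisto \cite[Theorem 4.1 and Lemma 4.13]{BBFS}. We include a proof of the equivariant form that we use.

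\begin{lemma}\label{lem:proj}
Let $\bY$ be a $G$-invariant family of uniformly quasiconvex non-empty subsets of $G$. Suppose that the nearest point projections between distinct members have uniformly bounded diameter. Then these projections can be enlarged equivariantly to sets $\pi_Y(U)\subseteq Y$, for $U\neq Y$ in $\bY$, so that the following hold for some $\xi>0$, where $d_Y(U,V)\coloneqq\diam(\pi_Y(U)\cup\pi_Y(V))$.
\begin{itemize}
\item[(P0)] $\diam\pi_Y(U)\le\xi$.
\item[(P1)] If $d_Y(U,V)>\xi$, then $\pi_U(Y)=\pi_U(V)$.
\item[(P2)] Given $U$ and $V$, only finitely many $Y$ satisfy $d_Y(U,V)>\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\rho_Y$ like $d_Y$, but with nearest point projections. It satisfies the triangle inequality. By \cite[Proposition 3.1]{BBF}, there is $\theta>0$ such that the nearest point projections satisfy (P0) and (P2) with constant $\theta$, and $\rho_Y(U,V)>\theta$ implies $\rho_U(Y,V)\le\theta$.

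Fix $Z\in\bY$. Make $\bY\smallsetminus\{Z\}$ a graph by joining $U$ and $V$ if $\rho_U(V,Z)>4\theta$ or $\rho_V(U,Z)>4\theta$. A \emph{root} of a set $\mathcal S$ of vertices is some $T\in\mathcal S$ with $\rho_T(U,Z)>2\theta$ for all $U\in\mathcal S\smallsetminus\{T\}$. We first show:
\begin{itemize}
\item[$(*)$] If $T$ is a root of $\mathcal S$, if $V\notin\mathcal S$ has a neighbour $U_0\in\mathcal S$, and if $\rho_T(V,Z)\le\theta$, then $V$ is a root of $\mathcal S\cup\{V\}$.
\end{itemize}
For $U\in\mathcal S\smallsetminus\{T\}$ we have $\rho_T(U,V)>\theta$. Hence
\[
\rho_V(U,T)\le\theta\quad\text{and}\quad\rho_U(V,Z)\le\rho_U(V,T)+\rho_U(T,Z)\le2\theta.
\]
The bounds $\rho_V(U,T)\le\theta$ and $\rho_U(V,Z)\le2\theta$ also hold for $U=T$. The second forces $\rho_V(U_0,Z)>4\theta$. The first then gives $\rho_V(U,Z)>2\theta$ for all $U\in\mathcal S$, proving $(*)$.

We deduce by induction that every finite connected set $\mathcal S\neq\emptyset$ has a root. If $|\mathcal S|>1$, choose $V$ such that $\mathcal S\smallsetminus\{V\}$ is connected, with root $T$. If $\rho_T(V,Z)\le\theta$, apply $(*)$. Otherwise every $U\in\mathcal S\smallsetminus\{T\}$ has $\rho_T(U,Z)>\theta$, and so $\rho_U(T,Z)\le\theta$. Applying $(*)$ to each component of $\mathcal S\smallsetminus\{T\}$, with $T$ as the added vertex, shows that $T$ is a root of $\mathcal S$.

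Let $\pi_Z(U)$ be the union of the nearest point projections to $Z$ of all vertices in the component of $U$. A root $T$ of $\mathcal S$ has $\rho_Z(U,T)\le\theta$ for all $U\in\mathcal S$, so $\diam\pi_Z(U)\le2\theta$. Thus $d_Y\le\rho_Y+4\theta$ for every $Y$, and (P0)--(P2) hold with $\xi=8\theta$. The construction is equivariant.
\end{proof}

\section{Prescribing values on commutators}\label{sec:construction}

We first encode pairs of elements of $G$ by sequences that behave like geodesics in a tree. For a finite sequence $A=(z_1,\dots,z_k)$ in $G$, put $A^*=(z_k^{-1},\dots,z_1^{-1})$. Juxtaposition of sequences denotes concatenation.

\begin{proposition}\label{prop:code}
For every $R>0$ there are an integer $N\ge1$ and finite sequences $c(u,v)$ of elements of $G$, for $u,v\in G$, with the following properties.
\begin{itemize}
\item[(C1)] $c(gu,gv)=g\cdot c(u,v)$ and $c(v,u)=c(u,v)^*$.
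\item[(C2)] If $|g|\le R$, then $c(1,g)$ is empty.
\item[(C3)] For all $u_0,u_1,u_2\in G$ there are sequences $A_i$ and $e_i$, for $i\in\Z/3$, such that $c(u_i,u_{i+1})=A_i\,e_i\,A_{i+1}^*$ and each $e_i$ has at most two terms.
\item[(C4)] Let $s_1,\dots,s_k$ be regular elements of length at most $R$, with $s_l$ independent of $s_{l+1}$ for $l<k$. Let $n_1,\dots,n_k$ be non-zero multiples of $N$, and put $\gamma_l=s_1^{n_1}\cdots s_l^{n_l}$, $\gamma_0=1$. Then $c(1,\gamma_k)=(\gamma_l\gamma_{l-1}^{-1})_{l=1}^k$.
\end{itemize}
\end{proposition}

\begin{proof}
Here \emph{uniform} means depending only on $G$, $X$ and $R$.

\smallskip\noindent\emph{Step 1: lines.}
Consider the subgroups $E(g)$ with $g$ loxodromic and $|g|\le R$. Choose one from each conjugacy class that occurs, and call the left cosets of the chosen subgroups \emph{lines}. Let $E_Y$ be the stabilizer of a line $Y$. It determines $Y$, because the chosen subgroups are self-normalizing and pairwise non-conjugate.

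For $g$ as above, $\tau_0|k|\le|g^k|\le R|k|$, so $\langle g\rangle$ is a uniform quasigeodesic. For $e\in E(g)$, the translate $e\langle g\rangle$ is at finite Hausdorff distance from $\langle g\rangle$, and hence at uniformly bounded distance by the Morse lemma. So each line $Y$ is uniformly Hausdorff close to an orbit $\langle a\rangle x$ with $E(a)=E_Y$ and $d(x,ax)\le R$. In particular, lines are uniformly quasiconvex. For any loxodromic $s$ with $|s|\le R$, let $Y(s)$ be the line with stabilizer $E(s)$. The Morse lemma again shows that $Y(s)$ is uniformly close to $\langle s\rangle$. Thus $d(1,Y(s))\le C_0$ for a uniform $C_0$.

Distinct lines have uniformly bounded projections to each other. Indeed, let $Y,Y'$ be lines, close to orbits of $\langle a\rangle$ and $\langle b\rangle$ as above. If the projection of $Y'$ to $Y$ is large, then a long segment $x,ax,\dots,a^kx$ of the first orbit is uniformly close to $Y'$. So $b$ moves each of these points by at most a uniform $\varepsilon$. Let $L,n$ be the acylindricity constants for $\varepsilon$, and suppose that $(k-n)\tau_0\ge L$. The elements $a^{-i}ba^i$, $0\le i\le n$, move both $x$ and $a^{k-n}x$ by at most $\varepsilon$, so two of them coincide. Then $b$ commutes with a non-trivial power of $a$, and $Y=Y'$.

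Apply Lemma~\ref{lem:proj} to the family $\bY$ of all lines and all singletons, writing $u$ for $\{u\}$. Nearest point projections are uniformly coarsely Lipschitz. Together with (P0), this gives $C\ge\xi$ such that:
\begin{itemize}
\item[(L1)] if $U,V\in\bY$ and $d(U,V)\le2C_0+R$, then $d_Y(U,V)\le C$ for all $Y\neq U,V$;
\item[(L2)] if $x$ is within $C_0$ of both $Y$ and $U\neq Y$, then $\pi_Y(U)$ lies in the ball of radius $C$ about $x$.
\end{itemize}
Here the distance between sets is the least distance between their points. Choose $N$ with $N\tau_0>6C$.

\smallskip\noindent\emph{Step 2: the order.}
This step and Step 4 follow the treatment of standard paths in \cite{BBFS}. For $u,v\in G$, let $\bY(u,v)$ be the finite set of lines $Y$ with $d_Y(u,v)>2\xi$. For distinct $Y,Y'\in\bY(u,v)$, write $Y<Y'$ if $d_Y(u,Y')>\xi$. Two applications of (P1) give
\begin{equation}\label{eq:order}
Y<Y'\ \Longrightarrow\ \pi_{Y'}(Y)=\pi_{Y'}(u)\ \text{ and }\ \pi_Y(Y')=\pi_Y(v).
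\end{equation}
By (P0), $Y<Y'$ therefore excludes $Y'<Y$. If $Y<Y'$ fails, then $d_Y(v,Y')>\xi$, so $\pi_{Y'}(Y)=\pi_{Y'}(v)$ and $Y'<Y$. If $Y<Y'<Y''$, then $d_{Y'}(Y,Y'')=d_{Y'}(u,v)>\xi$, so $\pi_Y(Y'')=\pi_Y(Y')$ and $Y<Y''$. Thus $<$ is a total order. By \eqref{eq:order}, exchanging $u$ and $v$ reverses it.

\smallskip\noindent\emph{Step 3: labels.}
A \emph{label} of a line $Y$ for the pair $(u,v)$ is an $N$-th power $z\neq1$ of an element of the cyclic group $E_Y^{(\nu)}$ such that
\[
d\big(z\pi_Y(u),\pi_Y(v)\big)\le2C.
\]
If $z$ and $z'$ are labels, then $z^{-1}z'$ moves some point by at most $4C+2\xi<N\tau_0$, so $z=z'$. A line with a label has $d_Y(u,v)\ge N\tau_0-2C>4C$, and in particular belongs to $\bY(u,v)$.

Let $c(u,v)$ list the labels of the labelled lines, in the order of Step 2. Then (C1) holds by construction, and (C2) follows from (L1).

\smallskip\noindent\emph{Step 4: triangles.}
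Given $u,v,x\in G$, put
\[
\bA_u=\{Y\in\bY(u,v)\mid\pi_Y(v)=\pi_Y(x)\},
\]
and define $\bA_v$ and $\bA_x$ by permuting the three points. The set $\bA_u$, its order and its labels do not change when $v$ and $x$ are exchanged. The sets $\bA_u$ and $\bA_v$ are disjoint by (P0).

Let $Y<Y'$ in $\bY(u,v)$. If $d_{Y'}(u,x)>\xi$, then $d_{Y'}(Y,x)>\xi$ by \eqref{eq:order}. So $\pi_Y(x)=\pi_Y(Y')=\pi_Y(v)$, that is, $Y\in\bA_u$. Symmetrically, if $d_{Y'}(x,v)>\xi$, then all lines after $Y'$ lie in $\bA_v$. It follows that $\bA_u$ is an initial segment of $\bY(u,v)$ and $\bA_v$ is a final segment. Every $Y'\in\bY(u,v)$ satisfies one of the two inequalities. Applying this to the middle one of three lines shows that at most two lines of $\bY(u,v)$ lie outside $\bA_u\cup\bA_v$. Passing to labels gives (C3).

\smallskip\noindent\emph{Step 5: products of powers.}
In the setting of (C4), put $Y_0=\{1\}$, $Y_{k+1}=\{\gamma_k\}$ and
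\[
Y_l=\gamma_{l-1}Y(s_l)=\gamma_lY(s_l)\quad\text{for }1\le l\le k.
\]
For $0\le l\le k$, the sets $Y_l$ and $Y_{l+1}$ are distinct, and $\gamma_l$ is within $C_0$ of both. For $1\le l\le k$, (L2) shows that $\pi_{Y_l}(Y_{l-1})$ is within $C$ of $\gamma_{l-1}$ and $\pi_{Y_l}(Y_{l+1})$ is within $C$ of $\gamma_l$. Hence $d_{Y_l}(Y_{l-1},Y_{l+1})\ge N\tau_0-2C>2\xi$.

We claim that $\pi_{Y_l}(1)=\pi_{Y_l}(Y_{l-1})$ for $1\le l\le k$. This is trivial for $l=1$. If it holds for some $l<k$, then $d_{Y_l}(1,Y_{l+1})>\xi$, and (P1) gives it for $l+1$. Symmetrically, $\pi_{Y_l}(\gamma_k)=\pi_{Y_l}(Y_{l+1})$. Therefore $Y_l$ has label $\gamma_l\gamma_{l-1}^{-1}=\gamma_{l-1}s_l^{n_l}\gamma_{l-1}^{-1}$ for the pair $(1,\gamma_k)$, and $Y_1<\dots<Y_k$.

Let $Y$ be any other line. For $1\le l\le k$, one of $d_{Y_l}(1,Y)$ and $d_{Y_l}(Y,\gamma_k)$ exceeds $\xi$. So $\pi_Y(Y_l)$ equals $\pi_Y(1)$ or $\pi_Y(\gamma_k)$. Consequently there is $0\le l\le k$ with $d_Y(1,\gamma_k)=d_Y(Y_l,Y_{l+1})$, and this is at most $C$ by (L1). Thus $Y$ has no label, and (C4) follows.
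\end{proof}

We now come to the main step. A \emph{prescription} is a $G$-equivariant map $\beta\colon G_0^m\to W$, for some $m\ge4$, such that $\sup\|\beta\|<1$.

\begin{proposition}\label{prop:step}
Let $p$ be a cochain on $G$ with $D(p)<\frac12$, let $\beta\colon G_0^m\to W$ be a prescription, and let $R\ge\max\{R_0,\tau_0\}$. There are a commutator $w\in F_m$ and a cochain $p'$ on $G$ with $D(p')<\frac12$ such that:
\begin{itemize}
\item[(a)] if $|g|\le R$, then $p'(1,g)=p(1,g)$, and also $\overline{p'}(g)=\bar p(g)$ when $g\in G_0$;
\item[(b)] $\overline{p'}(w(s))=\beta(s)$ for every $R$-admissible $s\in G_0^m$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $N$ and $c$ from Proposition~\ref{prop:code}, applied with $\nu R$ in place of $R$. Put $\theta=\max\{D(p),\frac12\sup\|\beta\|\}$, and choose a positive integer $M$ with
\begin{equation}\label{eq:M}
\theta\Big(1+\frac{3(m+1)}M\Big)<\frac12.
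\end{equation}

\smallskip\noindent\emph{Step 1: the word.}
For $\alpha\in\{0,1,2,3\}$ and $1\le l\le mM$, choose positive multiples $n(\alpha,l)$ of $N$ such that the intervals
\[
J_{\alpha,l}=[\,n(\alpha,l)\tau_0,\ n(\alpha,l)R\,]
\]
are pairwise disjoint. Index the basis of $F_m$ as $(x_i)_{i\in\Z/m}$, and put
\[
\ell_{\alpha,0}=1,\qquad\ell_{\alpha,l}=\ell_{\alpha,l-1}\,x_{\alpha+l}^{n(\alpha,l)},\qquad\ell_\alpha=\ell_{\alpha,mM}.
\]
We call the four words $\ell_\alpha$ \emph{legs}. Their first letters are pairwise distinct, and so are their last letters. Except in the subscripts of the letters $x_i$, we treat $\alpha$ as an element of $\Z/4$. Define
\begin{equation}\label{eq:w}
w=[\ell_1\ell_3^{-1},\ell_0\ell_2^{-1}]=(\ell_1\ell_3^{-1})(\ell_0\ell_2^{-1})(\ell_3\ell_1^{-1})(\ell_2\ell_0^{-1}).
\end{equation}
In this expression, read cyclically, adjacent legs have different indices. So adjacent syllables $x_i^{\pm n(\alpha,l)}$ involve different letters.

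\smallskip\noindent\emph{Step 2: markers.}
Let $\mathcal T$ be the set of $G$-conjugates of $R$-admissible tuples in $G_0^m$. Put
\[
b_{\alpha,l}=\ell_{\alpha,l-1}\,x_{\alpha+l}\,\ell_{\alpha,l-1}^{-1},\qquad z_{\alpha,l}=b_{\alpha,l}^{\,n(\alpha,l)}=\ell_{\alpha,l}\,\ell_{\alpha,l-1}^{-1}.
\]
For $1\le j\le M$ and $(t,\alpha)\in\mathcal T\times\Z/4$, consider the $m$-term sequence
\[
\mu_j(t,\alpha)=\big(z_{\alpha,l}(t)\big)_{(j-1)m<l\le jm}.
\]
We call $\mu_j(t,\alpha)$ and $\mu_j(t,\alpha)^*$ the \emph{$j$-markers} of $(t,\alpha)$.

We claim that a marker determines $j$, $\alpha$ and $t$. Since $\tau(z_{\alpha,l}(t)^{\pm1})\in J_{\alpha,l}$, each term determines its pair $(\alpha,l)$. This gives $j$ and $\alpha$, and tells us whether the sequence has been reversed. Next, $b_{\alpha,l}(t)$ is the unique regular $n(\alpha,l)$-th root of $z_{\alpha,l}(t)$. It remains to see that the words $b_{\alpha,l}$, $(j-1)m<l\le jm$, generate $F_m$. After conjugation by $\ell_{\alpha,(j-1)m}^{-1}$, the word $b_{\alpha,l}$ becomes a conjugate of $x_{\alpha+l}$ by a word in the letters $x_{\alpha+l'}$ with $(j-1)m<l'<l$. By induction on $l$, the subgroup generated by these conjugates contains all $m$ letters. The claim follows.

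\smallskip\noindent\emph{Step 3: an auxiliary cochain.}
Let $\Omega=G\sqcup(\mathcal T\times\Z/4)$, with $G$ acting trivially on $\Z/4$. Choose a representative $t^\circ$ of each orbit in $\mathcal T$. For $t$ in that orbit, put $S_{(t,\alpha)}=\{g\in G\mid g\cdot t^\circ=t\}$. Put $S_g=\{g\}$ for $g\in G$. The sets $S_\omega$ are finite and non-empty, and $S_{g\omega}=gS_\omega$. Define a cochain $P=P_0+B$ on $\Omega$ by
\[
P_0(\omega,\omega')=\frac1{|S_\omega||S_{\omega'}|}\sum_{g\in S_\omega,\ g'\in S_{\omega'}}p(g,g'),\qquad B\big((t,\alpha),(t,\alpha\pm1)\big)=\pm\tfrac14\beta(t),
\]
with $B=0$ on all other pairs. Then $P$ extends $p$, and $P_0((t,\alpha),(t,\alpha'))=0$ by antisymmetry.

We check that $D(P)\le\theta$. If no two vertices of a triangle lie over the same $t\in\mathcal T$, then $B$ vanishes on its sides. The sum of $P_0$ around it is an average of sums of $p$ around triangles, so it has norm at most $D(p)$. If two vertices lie over the same $t$, then they have the same set $S_\omega$, and the sum of $P_0$ is zero by antisymmetry. Three odd numbers cannot add up to $0$ in $\Z/4$, so $B$ is non-zero on at most two sides. Its sum has norm at most $\frac12\|\beta(t)\|\le\theta$.

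\smallskip\noindent\emph{Step 4: the new cochain and its defect.}
A \emph{window} is a block of $m$ consecutive terms of a sequence. Fix $j$ and $u,v\in G$. Run through the windows of $c(u,v)$ from left to right, and record $(t,\alpha)$ whenever the window is a $j$-marker of $(t,\alpha)$. Let $\omega_1,\dots,\omega_k$ be the resulting list. The \emph{$j$-itinerary} from $u$ to $v$ is $\omega_0=u,\omega_1,\dots,\omega_k,\omega_{k+1}=v$. Define
\[
p^{j}(u,v)=\sum_{i=0}^kP(\omega_i,\omega_{i+1}),\qquad p'=\frac1M\sum_{j=1}^Mp^{j}.
\]
By (C1), itineraries are equivariant and are reversed when $u$ and $v$ are exchanged. So the $p^j$ and $p'$ are cochains.

Given $u_0,u_1,u_2$, write $c(u_i,u_{i+1})=A_ie_iA_{i+1}^*$ as in (C3). Call a window of this sequence \emph{central} if it lies neither in $A_i$ nor in $A_{i+1}^*$. Each side has at most $m+1$ central windows. Let $k_j$ be the number of central windows, on all three sides, that are $j$-markers. Since a marker determines $j$,
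\[
k_1+\dots+k_M\le3(m+1).
\]
Consider the closed path formed by the three $j$-itineraries. The part that starts at $u_i$ and visits the points recorded in $A_i$ is traversed once in each direction, so its contributions cancel. What remains is a polygon in $\Omega$ with $3+k_j$ vertices. By \eqref{eq:polygon},
\[
\|p^j(u_0,u_1)+p^j(u_1,u_2)+p^j(u_2,u_0)\|\le(1+k_j)\theta.
\]
Averaging over $j$ and using \eqref{eq:M}, we get $D(p')<\frac12$.

\smallskip\noindent\emph{Step 5: proof of (a).}
If $c(1,g)$ has fewer than $m$ terms, then $p'(1,g)=p(1,g)$. By (C2), this applies when $|g|\le R$. Suppose also that $g\in G_0$. If $g$ is elliptic, it has a conjugate whose powers all have length at most $R$, and $\overline{p'}(g)=\bar p(g)$ by \eqref{eq:equivariant}. If $g$ is loxodromic, then $g^\nu$ is regular of length at most $\nu R$. By (C4), $c(1,g^{\nu Nk})$ has one term for every $k\ge1$, and again $\overline{p'}(g)=\bar p(g)$.

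\smallskip\noindent\emph{Step 6: proof of (b).}
Let $s\in G_0^m$ be $R$-admissible, let $g=w(s)$ and let $k\ge1$. By \eqref{eq:w},
\[
g^k=f_1\cdots f_{4k},\quad\text{where }f_i=(\ell_{\alpha_i}\ell_{\alpha_i+2}^{-1})(s)\text{ and }\alpha_i=2-i\in\Z/4.
\]
Put $t_i=(f_1\cdots f_i)\cdot s$, with $t_0=s$. Apply (C4) to the syllables of $w^k$. It shows that $c(1,g^k)$ is the concatenation, for $i=1,\dots,4k$, of the sequences
\[
\mu_1(t_{i-1},\alpha_i)\cdots\mu_M(t_{i-1},\alpha_i)\ \mu_M(t_i,\alpha_i+2)^*\cdots\mu_1(t_i,\alpha_i+2)^*.
\]
The displayed blocks are the only windows that are markers, because every term determines its pair $(\alpha,l)$ and adjacent legs have different indices. So for every $j$, the $j$-itinerary from $1$ to $g^k$ is
\[
1,\ (t_0,\alpha_1),\ (t_1,\alpha_1+2),\ (t_1,\alpha_2),\ (t_2,\alpha_2+2),\ \dots,\ (t_{4k},\alpha_{4k}+2),\ g^k.
\]
We sum $P$ along it, using that $P$ and $\beta$ are $G_0$-invariant.

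The first and last steps contribute $P(1,(s,1))$ and $P((s,0),1)$, which do not depend on $k$. The step from $(t_{i-1},\alpha_i)$ to $(t_i,\alpha_i+2)$ contributes
\[
y_i=P\big((s,\alpha_i),(f_i\cdot s,\alpha_i+2)\big).
\]
Since $f_{i+2}=f_i^{-1}$ and $\alpha_{i+2}=\alpha_i+2$, we have $y_{i+2}=-y_i$. So these $4k$ steps contribute zero in total. Each of the other $4k-1$ steps goes from $(t_i,\alpha_i+2)$ to $(t_i,\alpha_{i+1})$. As $\alpha_{i+1}=(\alpha_i+2)+1$, it contributes $\frac14\beta(s)$. Thus $p'(1,g^k)-k\beta(s)$ is independent of $k$, and $\overline{p'}(g)=\beta(s)$.
\end{proof}

Since the bound on the defect is preserved, the proposition can be iterated.

\begin{thm}\label{thm:interpolation}
Let $\mathcal F$ be a non-empty countable set of prescriptions. There is a cochain $p$ on $G$ with $D(p)\le\frac12$ such that $\bar p$ vanishes on the elliptic elements of $G_0$ and the following holds. For every $\beta\colon G_0^m\to W$ in $\mathcal F$ and every $R$, there is a commutator $w\in F_m$ with
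\[
\bar p(w(s))=\beta(s)\quad\text{for all $R$-admissible }s\in G_0^m.
\]
\end{thm}

\begin{proof}
List $\mathcal F$ as $\beta_1,\beta_2,\dots$, repeating each member infinitely often. Start with $p_0=0$ and $R_1=\max\{R_0,\tau_0\}$. Obtain $p_k$ and $w_k$ by applying Proposition~\ref{prop:step} to $p_{k-1}$, $\beta_k$ and $R_k$. Then choose $R_{k+1}\ge R_k+1$ to be at least $R_k$ times the length of the word $w_k$.

By (a), the sequence $p_k(u,v)$ is eventually constant for each pair $(u,v)$. The limit $p$ is a cochain with $D(p)\le\frac12$. We have $p(1,g)=0$ for $|g|\le R_0$, so $\bar p$ vanishes on elliptic elements by \eqref{eq:equivariant}. The estimate
\[
\|\bar p_k(g)-p_k(1,g^l)/l\|\le1/(2l)\qquad(g\in G_0,\ l\ge1)
\]
holds for all $k$ and also for $p$, so $\bar p_k\to\bar p$ pointwise. Finally, let $s$ be an $R_k$-admissible tuple in the domain of $\beta_k$. Then $|w_k(s)|\le R_{k+1}$, so (a) and (b) give $\bar p_{k'}(w_k(s))=\beta_k(s)$ for all $k'\ge k$. Given $\beta$ and $R$, it remains to choose $k$ with $\beta_k=\beta$ and $R_k\ge R$.
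\end{proof}

\section{Proof of Theorems \ref{thm:aut} and \ref{thm:hom}}\label{sec:proof}

In this section $W=\R$, with the trivial action, and $G_0=G$. We need tuples in $H$ whose images under several homomorphisms are admissible and can be told apart by a countable set of prescriptions fixed in advance. The first lemma supplies admissible tuples. The existence of simultaneously loxodromic elements, which is part of its proof, is known in greater generality \cite{CU}.

\begin{lemma}\label{lem:generate}
Let $\phi_1,\dots,\phi_n\colon H\to G$ be non-elementary and let $A\subseteq H^{(\nu)}$ be finite. There is a tuple $h$ of elements of $H^{(\nu)}$ such that every $\phi_i(h)$ is admissible and $A$ lies in the subgroup generated by the entries of $h$.
\end{lemma}

\begin{proof}
If $g\in\phi_i(H)$ is loxodromic, then $\phi_i^{-1}(E(g))$ has infinite index in $H$. So four suitable conjugates of $g^\nu$ form an admissible tuple in $\phi_i(H)$. Theorem~\ref{thm:interpolation}, applied to the constant prescription $\frac12$ on $G^4$, therefore gives $f\in Q_h(G)$ that vanishes on elliptic elements and has $f_i\coloneqq f\circ\phi_i\neq0$ for every $i$.

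There is $a\in H$ with $f_i(a)\neq0$ for all $i$. To see this by induction, suppose that $f_i(a)\neq0$ for $i<k$ and $f_k(a)=0$. Pick $a'$ with $|f_k(a')|>D(f_k)$. Then $f_i(a^ja')\neq0$ for all $i\le k$ and all large $j$.

Let $\Lambda$ be the set of elements of $H$ that are loxodromic under every $\phi_i$. It contains $a$. For any $x\in H$ it contains $xa^{\nu j}$ when $j$ is large, since no $f_i$ vanishes there. The $\nu$-th powers of elements of $\Lambda$ generate a normal subgroup. This subgroup contains $a^\nu$ and $(xa^{\nu j})^\nu$, and hence $x^\nu$. So it equals $H^{(\nu)}$.

Thus $A\subseteq\langle h_1,\dots,h_r\rangle$, where each $h_j$ is the $\nu$-th power of an element of $\Lambda$. Allowing repetitions, we may take $r\ge3$. For fixed $i$ and $j$, the set of $x\in H$ with $E(\phi_i(xax^{-1}))=E(\phi_i(h_j))$ is empty or a coset of a subgroup of infinite index. Finitely many such cosets cannot cover $H$ \cite{Neu}. So there is a conjugate $b$ of $a^\nu$ with $\phi_i(b)$ independent of $\phi_i(h_j)$ for all $i,j$. For fixed $i$ and $j$, the subgroups $E(\phi_i(b^kh_jb^{-k}))$, $k\in\Z$, are then distinct from each other and from $E(\phi_i(b))$. We can therefore choose $k_1,\dots,k_r$ in turn so that
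\[
h=(b,\ b^{k_1}h_1b^{-k_1},\ \dots,\ b^{k_r}h_rb^{-k_r})
\]
has admissible image under every $\phi_i$.
\end{proof}

\begin{lemma}\label{lem:nonconjugate}
Let $\phi,\psi\colon H\to G$ be non-elementary and not virtually conjugate. Then there is a finite tuple $u$ in $H^{(\nu)}$ such that $\phi(u)$ and $\psi(u)$ are not conjugate.
\end{lemma}

\begin{proof}
Suppose not. Then for each finite tuple $u$ in $H^{(\nu)}$, the set of $g$ with $g\cdot\phi(u)=\psi(u)$ is non-empty. These sets are closed under finite intersections, and they are finite when $\phi(u)$ is admissible. So they have a common element. After conjugating $\phi$, we may assume that $\phi=\psi$ on $H^{(\nu)}$.

Since $H^{(\nu)}$ is normal, $\phi(x)^{-1}\psi(x)$ centralizes $\phi(H^{(\nu)})$ for every $x\in H$. This centralizer is finite. The fibres of $x\mapsto\phi(x)^{-1}\psi(x)$ are the right cosets of the subgroup $\{x\mid\phi(x)=\psi(x)\}$. So this subgroup has finite index, a contradiction.
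\end{proof}

\begin{lemma}\label{lem:countable}
There is a countable family $\mathcal O$ of conjugation invariant subsets of the powers $G^r$, $r\ge1$, with the following property. Let $\phi,\psi\colon H\to G$ be as in Lemma~\ref{lem:nonconjugate}, and assume that $|G|\le2^{\aleph_0}$ or $\phi(H)=\psi(H)$. Then there are a finite tuple $u$ in $H^{(\nu)}$ and a set $O\in\mathcal O$ containing exactly one of $\phi(u)$ and $\psi(u)$.
\end{lemma}

\begin{proof}
Write $[s]$ for the conjugacy class of a tuple $s$. If $|G|\le2^{\aleph_0}$, the set of classes of $r$-tuples injects into $\{0,1\}^{\mathbb N}$ for each $r$. So countably many invariant sets separate these classes, and Lemma~\ref{lem:nonconjugate} finishes the proof.

For larger $G$, fix for each $r$ a well-ordering $\prec$ of the classes of $r$-tuples. Let $\mathcal O$ consist of the sets
\[
O_r=\{(s,t)\in G^r\times G^r\mid[s]\prec[t]\}\subseteq G^{2r}.
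\]
Assume that $\phi(H)=\psi(H)$, so that $\phi(H^{(\nu)})=\psi(H^{(\nu)})$. By Lemma~\ref{lem:nonconjugate}, for some $r$ there are $r$-tuples $u$ in $H^{(\nu)}$ with $[\phi(u)]\neq[\psi(u)]$. Choose one for which the smaller of these two classes is least possible. By symmetry we may assume that $[\psi(u)]\prec[\phi(u)]$. Take an $r$-tuple $v$ in $H^{(\nu)}$ with $\phi(v)=\psi(u)$. Then $(\phi(v),\phi(u))\in O_r$. If also $(\psi(v),\psi(u))\in O_r$, then $[\psi(v)]\prec[\psi(u)]=[\phi(v)]$, contrary to the choice of $u$. So the tuple $(v,u)$ and the set $O_r$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
For $m\ge4$, let $\mathcal B_m$ be the Boolean algebra generated by the sets
\[
\{s\in G^m\mid(v_1(s),\dots,v_r(s))\in O\},
\]
where $O\subseteq G^r$ belongs to $\mathcal O$ and $v_1,\dots,v_r\in F_m$. It is countable and consists of conjugation invariant sets. Let $\mathcal F$ consist of all functions $G^m\to\Q\cap(-1,1)$, $m\ge4$, with finite image and with level sets in $\mathcal B_m$. This is a countable set of prescriptions. Let $p$ be given by Theorem~\ref{thm:interpolation}, and put $q=\bar p$. Then $q$ vanishes on elliptic elements and $\|\kappa(q)\|\le D(p)\le\frac12$.

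Let $\phi_1,\dots,\phi_n$ and $r_1,\dots,r_n$ be as in the statement. Apply Lemma~\ref{lem:countable} to each pair $\phi_i,\phi_j$ with $i\neq j$, and let $A$ be the set of all entries of the resulting tuples. Lemma~\ref{lem:generate} gives $h\in H^m$ such that every $\phi_i(h)$ is admissible and every element of $A$ is a word in $h$. Any two of the tuples $\phi_i(h)$ are then separated by a member of $\mathcal B_m$. So there is $\beta\in\mathcal F$ with $\beta(\phi_i(h))=r_i$ for all $i$. Choose $R$ such that all the $\phi_i(h)$ are $R$-admissible, and let $w$ be the commutator given by Theorem~\ref{thm:interpolation}. Then $w(h)$ is a commutator in $H$, and
\[
q\big(\phi_i(w(h))\big)=q\big(w(\phi_i(h))\big)=\beta(\phi_i(h))=r_i.
\]

To prove \eqref{eq:l1}, take $r_i=r\operatorname{sign}(a_i)$ with $r\in\Q\cap(0,1)$. Evaluating on the corresponding commutator and using \eqref{eq:basic} and \eqref{eq:gromov}, we obtain
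\[
r\sum_i|a_i|\le D\Big(\sum_ia_i\,q\circ\phi_i\Big)\le2\,\Big\|\sum_ia_i\,\phi_i^*\kappa(q)\Big\|\le\sum_i|a_i|.
\]
Now let $r\to1$. The case $n=1$, $\phi_1=\id$ shows that $D(q)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
If automorphisms $\phi$ and $\psi$ are virtually conjugate, then $\phi^{-1}\psi$ agrees with an inner automorphism on a finite index subgroup, and so it is strongly commensurating. Hence case (ii) of Theorem~\ref{thm:hom} applies to automorphisms in distinct cosets of $\Aut_{sc}(G)$.
\end{proof}

\section{Stabilizers and subrepresentations}\label{sec:stab}

Assume now that $K(G)=\{1\}$. An infinite normal subgroup $L\lhd G$ is non-elementary, so its centralizer is finite and normal, and thus trivial. If an automorphism $\eta$ fixes $L$ pointwise, then $g^{-1}\eta(g)$ centralizes $L$ for every $g\in G$. Hence
\begin{equation}\label{eq:rigid}
\eta|_L=\id_L\ \Longrightarrow\ \eta=\id_G.
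\end{equation}
This observation is also used in \cite{MSV}. As the centre of $G$ is trivial, we may identify $G$ with $\Inn(G)$. Conjugation by $\eta\in\Aut(G)$ then acts on $G$ as $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
(i) Let $\Delta\leqslant\Aut(G)$ be the preimage of the given subgroup of $\Out(G)$. It contains the infinite normal subgroup $G$, so it is a non-elementary subgroup of $\Aut(G)$ and is itself acylindrically hyperbolic. Let $q_\Delta\in Q_h(\Delta)$ be given by Theorem~\ref{thm:hom}, let $\iota\colon G\to\Delta$ be the inclusion, and put $q=q_\Delta\circ\iota$. Since $q_\Delta$ is conjugation invariant, $\Delta$ fixes $q$.

Let $\phi\in\Aut(G)\smallsetminus\Delta$. The homomorphisms $\iota$ and $\iota\circ\phi$ have the same image, which is infinite and normal, hence non-elementary. If they were virtually conjugate, $\phi$ would agree with an element of $\Delta$ on a finite index normal subgroup of $G$. By \eqref{eq:rigid}, this would give $\phi\in\Delta$. So Theorem~\ref{thm:hom} yields $\|\kappa(q)-\phi^*\kappa(q)\|=1$, and $\phi$ fixes neither $\kappa(q)$ nor $q$.

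(ii) Let $V$ be the given representation. We apply the results of the previous sections with $\Aut(G)$ as the ambient group, $G$ as the normal subgroup $G_0$, and $W=V^*$.

There is an admissible tuple $s\in G^m$ with trivial stabilizer in $\Aut(G)$. Indeed, start with any admissible tuple in $G^{(\nu)}$. Its stabilizer is finite, and by \eqref{eq:rigid} each non-trivial member of the stabilizer moves some element of $G^{(\nu)}$. Let $A$ consist of one such element for each member, together with the entries of the tuple. Lemma~\ref{lem:generate}, applied to $A$ and the inclusion $G\to\Aut(G)$, gives $s$.

As $V$ is separable, there are $\lambda_1,\lambda_2,\ldots\in V^*$ with $\|\lambda_k\|<1$ and $\sup_k|\lambda_k(v)|=\|v\|$ for all $v\in V$. Define prescriptions by $\beta_k(\phi\cdot s)=\phi\lambda_k$ for $\phi\in\Aut(G)$, and $\beta_k=0$ off the orbit of $s$. Let $p$ be given by Theorem~\ref{thm:interpolation}, and put
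\[
q_v(g)=\bar p(g)(v)\quad\text{for }v\in V,\ g\in G.
\]
Then $v\mapsto q_v$ is a linear map $V\to Q_h(G)$ with $D(q_v)\le\|v\|$. For each $k$, $q_v$ takes the value $\lambda_k(v)$ on a commutator of two elements of $G$. So $D(q_v)=\|v\|$ by \eqref{eq:basic}. Finally, \eqref{eq:equivariant} gives $q_{\phi v}=q_v\circ\phi^{-1}$.
\end{proof}

\section{Concluding thoughts}

The bound on $|G|$ in Theorem~\ref{thm:hom}(i) and Corollary~\ref{cor:complete} cannot be relaxed for any group.

\begin{proposition}\label{prop:sharp}
Suppose that $|G|>2^{\aleph_0}$. For every $q\in Q_h(G)$ there are non-elementary homomorphisms $\phi,\psi\colon F_3\to G$ that are not virtually conjugate and satisfy $q\circ\phi=q\circ\psi$.
\end{proposition}

\begin{proof}
Fix independent loxodromic elements $a,b$, and let $T$ be the finite group $E(a)\cap E(b)$. For $g\in G$, let $\phi_g$ send the basis of $F_3$ to $(a,b,g)$. Suppose that $\phi_{g'}=x\phi_gx^{-1}$ on a finite index subgroup. Then for some $k\ge1$, both $x$ and $(g')^{-1}xg$ commute with $a^k$ and $b^k$. So $g'\in TgT$. The $\phi_g$ therefore fall into $|G|$ virtual conjugacy classes, whereas there are only $2^{\aleph_0}$ functions $F_3\to\R$.
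\end{proof}

Theorem~\ref{thm:stab}(i) also needs some hypothesis on $\Aut(G)$. In a free group of infinite rank every element is a product of two primitive elements, and every primitive element is inverted by an automorphism. So an invariant homogeneous quasimorphism is bounded, and hence zero. Since the outer automorphism group has proper subgroups for which the same argument works (for instance, the image of the automorphisms fixing all but finitely many basis elements), not every subgroup is a stabilizer.

On the other hand, if $K(G)=\{1\}$, then every finite subgroup of $\Out(G)$ is a stabilizer: by \eqref{eq:l1}, it suffices to add up the corresponding translates of the quasimorphism of Theorem~\ref{thm:aut}. We leave open what happens for infinite subgroups in the finitely generated case.

\begin{problem}
Let $G$ be a finitely generated acylindrically hyperbolic group with $K(G)=\{1\}$. Which infinite subgroups of $\Out(G)$ are stabilizers of non-zero classes in $Q_h(G)/\Hom(G,\R)$?
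\end{problem}

\begin{thebibliography}{99}

\bibitem{AMS} Y. Antol\'in, A. Minasyan and A. Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. \textbf{10} (2016), 1149--1210.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Proper actions on finite products of quasi-trees}, Ann. H. Lebesgue \textbf{4} (2021), 685--709; arXiv:1905.10813.

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. \textbf{65} (2019), 1--32.

\bibitem{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002), 69--89.

\bibitem{Bow} B. H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. \textbf{171} (2008), 281--300.

\bibitem{BI} M. Burger and A. Iozzi, \emph{Bounded K\"ahler class rigidity of actions on Hermitian symmetric spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 77--103.

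\bibitem{Cal} D. Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{CW} D. Calegari and A. Walker, \emph{Isometric endomorphisms of free groups}, New York J. Math. \textbf{17} (2011), 713--743.

\bibitem{CU} M. Clay and C. Uyanik, \emph{Simultaneous construction of hyperbolic isometries}, Pacific J. Math. \textbf{294} (2018), 71--88.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{Farre} J. Farre, \emph{Borel and volume classes for dense representations of discrete groups}, arXiv:1811.12761.

\bibitem{FFW} F. Fournier-Facio and R. D. Wade, \emph{Aut-invariant quasimorphisms on groups}, Trans. Amer. Math. Soc. \textbf{376} (2023), 7307--7327.

\bibitem{GH} A. Genevois and C. Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. \textbf{14} (2021), 963--991.

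\bibitem{HS} T. Hartnick and P. Schweitzer, \emph{On quasioutomorphism groups of free groups and their transitivity properties}, J. Algebra \textbf{450} (2016), 242--281.

\bibitem{Hase} A. Hase, \emph{Dynamics of $\mathrm{Out}(F_n)$ on the second bounded cohomology of $F_n$}, arXiv:1805.00366.

\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.

\bibitem{MSV} A. Minasyan, A. Sisto and F. Vigolo, \emph{On automorphisms, quasimorphisms, and coarse automorphisms of acylindrically hyperbolic groups}, to appear in Comment. Math. Helv.; arXiv:2509.04238.

\bibitem{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888; arXiv:1304.1246.

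\bibitem{Rolli} P. Rolli, \emph{Split quasicocycles}, arXiv:1305.0095.

\end{thebibliography}

\end{document}
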